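# A short proof of power boundedness for generalized Foguel–Hankel operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalmoukis and Marano proved that the generalized Foguel–Hankel operator $\Gamma_{f,\varphi}$ is power bounded whenever $f'$ is a Bloch function and $\varphi$ is a holomorphic self-map of the disc. We prove this, with an explicit bound, using only polar coordinates, the Cauchy–Schwarz inequality and the Schwarz–Pick lemma. We also give a short proof of their theorem on the Hilbert matrix and answer three questions from their paper.

## 1. Introduction

Let $H^2$ be the Hardy space of the unit disc $\mathbb D$, and let $m$ be area measure normalized by $m(\mathbb D)=1$. Write $\tilde v(z)=\overline{v(\bar z)}$, and let $M_g$ denote multiplication by $g$.

Throughout, $\varphi:\mathbb D\to\mathbb D$ is holomorphic, and $f=\sum_{k\ge0} a_kz^k$ is such that the Hankel matrix $X=[a_{j+k}]_{j,k\ge0}$ is bounded on $H^2$. Equivalently, $f\in BMOA$. The *generalized Foguel–Hankel operator* of Chalmoukis and Marano [CM] acts on $H^2\oplus H^2$ by
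$$
\Gamma=\Gamma_{f,\varphi}=\begin{pmatrix}A&X\\0&B\end{pmatrix},
\qquad A=M_{\tilde\varphi}^*,\quad B=M_\varphi .
$$
Our $X$ is their $JH_f$. The derivative $f'$ belongs to the Bloch space $\mathcal B$ if $\sup_{\mathbb D}(1-|z|^2)|f''(z)|<\infty$.

An operator $T$ with spectrum in $\overline{\mathbb D}$ satisfies the *Kreiss condition* with constant $K$ if $\|(\lambda-T)^{-1}\|\le K/(|\lambda|-1)$ for all $|\lambda|>1$. Similarity to a contraction implies power boundedness, which implies the Kreiss condition by the Neumann series.

### Known results

In the classical case $\varphi(z)=z$, Peller [P] showed that $\Gamma$ is power bounded if and only if $f'\in\mathcal B$. By work of Peller, Bourgain [Bo] and Aleksandrov–Peller [AP], it is similar to a contraction if and only if $f'\in BMOA$. In the same case, [CM, Theorem 1] shows that the Kreiss condition implies $f'\in\mathcal B$.

The main theorem of [CM] extends the sufficiency of Peller's condition to every $\varphi$. We state it with the bound that our proof gives.

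**Theorem A** ([CM, Theorem 2], with an explicit bound). *If $f'\in\mathcal B$, then $\Gamma_{f,\varphi}$ is power bounded for every $\varphi$. More precisely,*
$$
\sup_{n\ge1}\|\Gamma_{f,\varphi}^n\|\le 1+2\,\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\,\sup_{z\in\mathbb D}\,(1-|z|^2)\,|(z^2f)''(z)|<\infty .
$$

Their other principal result concerns the Hilbert matrix.

**Theorem B** ([CM, Theorem 3]). *If $a_k=1/(k+1)$, the following are equivalent:*

1. *$\Gamma$ is similar to a contraction;*
2. *$\Gamma$ satisfies the Kreiss condition;*
3. *$\limsup_{r\to1^-}|\varphi(r)|<1$.*

The only earlier proofs of these theorems that I know are those in [CM]. For Theorem A, that paper uses Nehari's theorem and a second-order Littlewood–Paley identity, and expands $(\tilde\varphi^{\,n}u)''$ into four terms. The terms are estimated using Carleson's embedding theorem, Luecking's embedding theorem for first and second derivatives, a higher-order Schwarz–Pick inequality, and two lemmas on Carleson boxes. The proof of Theorem B uses Paulsen's similarity criterion in one direction and a normal families argument in the other.

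### What is new

The main contribution is the proof of Theorem A in Section 2. We put both derivatives in the pairing on $f$ and none on the other factor. Then $\varphi$ is never differentiated, and the estimate reduces to one integral over $[0,1]$. None of the tools just listed is needed. Neither is Peller's theorem, whose sufficiency half is reproved.

Section 3 proves Theorem B with an explicit equivalent norm and an approximate eigenvector.

Section 4 proves the following additional theorem. The proofs of Theorems A and B do not depend on it.

**Theorem C.**

**(a)** *For every $f$ and $\varphi$, the Kreiss condition with constant $K$ implies $\sup_n\|\Gamma_{f,\varphi}^n\|\le1+24eK$.*

**(b)** *If $\varphi$ is a finite Blaschke product and $\Gamma_{f,\varphi}$ satisfies the Kreiss condition, then $f'\in\mathcal B$. For every other $\varphi$, there is an $f$ with $f'\notin\mathcal B$ such that $\Gamma_{f,\varphi}$ is similar to a contraction.*

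**(c)** *If $f'\in BMOA$, then $\Gamma_{f,\varphi}$ is similar to a contraction for every $\varphi$.*

Part (a) answers a question in [CM, Section 5], and part (c) proves the conjecture made there. Part (b) contains [CM, Theorem 1] and confirms the expectation about finite Blaschke products in [CM, Section 3.2].

## 2. Proof of Theorem A

**The powers of $\Gamma$.** This algebraic step is as in [CM]. Consider the bounded bilinear form
$$
[u,v]=\langle Xu,\tilde v\rangle,\qquad\text{for which}\quad [z^j,z^k]=a_{j+k}.
$$
For polynomials $p,u,v$ we have $[pu,v]=[u,pv]$. Letting $p\to\varphi$ in $H^2$ gives $[\varphi u,v]=[u,\varphi v]$, that is, $XB=AX$. By induction,
$$
\Gamma^n=\begin{pmatrix}A^n&nXB^{n-1}\\0&B^n\end{pmatrix},
\qquad\text{so}\qquad \|\Gamma^n\|\le1+n\|XB^{n-1}\|. \tag{1}
$$

**The form as an area integral.** Put
$$
F=(z^2f)''=\sum_{k\ge0}(k+1)(k+2)a_kz^k,\qquad w(z)=(1-|z|^2)F(\bar z).
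$$
By hypothesis $f''=O(1/(1-|z|^2))$. Integrating along radii gives the same bound for $f'$ and $f$, hence for $F=z^2f''+4zf'+2f$. So $w$ is bounded. In polar coordinates,
$$
\int_{\mathbb D}z^kw\,dm=(k+1)(k+2)a_k\int_0^1r^{2k}(1-r^2)\,2r\,dr=a_k .
$$
Therefore
$$
[u,v]=\int_{\mathbb D}u\,v\,w\,dm \tag{2}
$$
for polynomials $u,v$. By Cauchy–Schwarz, the mean of $|uv|$ over each circle $|z|=r$ is at most $\|u\|\|v\|$. Thus (2) extends by continuity to all $u,v\in H^2$.

**The estimate.** Let $\alpha=|\varphi(0)|$ and $\kappa=(1+\alpha)/(1-\alpha)$. The Schwarz–Pick lemma gives
$$
|\varphi(z)|\le\rho(|z|),\qquad\text{where}\quad \rho(r)=\frac{r+\alpha}{1+\alpha r},\quad \rho'(r)=\frac{1-\alpha^2}{(1+\alpha r)^2}\ge\frac1\kappa . \tag{3}
$$
For unit vectors $u,v\in H^2$, formula (2) in polar coordinates now yields
$$
n\,\bigl|[\varphi^{n-1}u,v]\bigr|
\le2\|w\|_\infty\int_0^1n\rho^{n-1}\,dr
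\le2\kappa\|w\|_\infty\int_0^1(\rho^n)'\,dr
\le2\kappa\|w\|_\infty .
$$
So $n\|XB^{n-1}\|\le2\kappa\|w\|_\infty$, and (1) completes the proof. $\qquad\blacksquare$

*Remark.* The dependence on $\varphi(0)$ has the right order. Take $f=1$, $\varphi\equiv\alpha\in(0,1)$ and $n=\lfloor1/(1-\alpha)\rfloor$. Then $\|\Gamma^n\|\ge n\alpha^{n-1}\ge 1/(2e(1-\alpha))$.

Formula (2) is the classical identity behind the duality between the Bloch space and the Bergman space $A^1$; see [Z, Chapter 5].

## 3. Proof of Theorem B

We need an equivalent norm built from orbits. This idea goes back to Rota [R], and Holbrook [H] and Badea [Ba] developed it for perturbations of contractions. The version needed here has a short direct proof.

**Lemma.** *Let $f$ and $\varphi$ be arbitrary. Suppose that for some $C$,*
$$
\sum_{n\ge0}(2n+1)\|XB^ny\|^2\le C^2\|y\|^2\qquad(y\in H^2).
$$
*Then $\Gamma$ is similar to a contraction.*

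*Proof.* The kernels $k_\zeta(z)=(1-\bar\zeta z)^{-1}$, $\zeta\in\mathbb D$, span a dense subspace of $H^2$, and $Ak_\zeta=\varphi(\bar\zeta)k_\zeta$. Since $\|A\|\le1$, it follows that $A^n\to0$ strongly.

Put $\Delta=(I-A^*A)^{1/2}$, so that $\|\Delta x\|^2=\|x\|^2-\|Ax\|^2$. Telescoping and summation by parts give, respectively,
$$
\sum_{n\ge0}\|\Delta A^nx\|^2=\|x\|^2,\qquad
\sum_{n\ge1}n^2\|\Delta A^{n-1}Xy\|^2\le\sum_{n\ge0}(2n+1)\|A^nXy\|^2\le C^2\|y\|^2 .
$$
Let $x_n$ be the first coordinate of $\Gamma^n(x,y)$. Thus $x_0=x$ and $x_n=A^nx+nA^{n-1}Xy$ for $n\ge1$. By the triangle inequality in $\ell^2(H^2)$, the number $(\sum_n\|\Delta x_n\|^2)^{1/2}$ differs from $\|x\|$ by at most $C\|y\|$. Hence
$$
\|(x,y)\|_\Gamma^2=\sum_{n\ge0}\|\Delta x_n\|^2+\|y\|^2
$$
defines an equivalent Hilbert space norm. Applying $\Gamma$ deletes the first term of the series and replaces $y$ by $By$. So $\Gamma$ is a contraction in this norm. $\qquad\blacksquare$

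As in [CM], we use the Kreiss condition through the upper right entry of $(\lambda-\Gamma)^{-1}$. That entry is $(\lambda-A)^{-1}X(\lambda-B)^{-1}=X(\lambda-B)^{-2}$. So, for any $f$ and $\varphi$, the Kreiss condition implies
$$
\|X(\lambda-B)^{-2}\|\le\frac K{|\lambda|-1}\qquad(|\lambda|>1). \tag{4}
$$

Now let $a_k=1/(k+1)=\int_0^1t^k\,dt$. Then
$$
\langle Xu,v\rangle=\int_0^1u(t)\overline{v(t)}\,dt .
$$
This is immediate for polynomials. It gives $\int_0^1|u|^2\,dt\le\|X\|\|u\|^2$, so both formulas extend to $H^2$.

**(3) ⇒ (1).** By hypothesis and continuity, $c=\sup_{0\le t<1}|\varphi(t)|<1$. Therefore
$$
|\langle XB^nu,v\rangle|\le c^n\int_0^1|uv|\,dt\le c^n\|X\|\|u\|\|v\| ,
$$
and the Lemma applies.

**(1) ⇒ (2).** This holds for every operator.

**(2) ⇒ (3).** Suppose condition 3 fails. Choose $s_j\in(0,1)$ with $\varphi(s_j)\to\eta$, where $|\eta|=1$, and put $e_j=k_{s_j}/\|k_{s_j}\|$. Since $\langle Be_j,e_j\rangle=\varphi(s_j)$,
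$$
\|(B-\eta)e_j\|^2\le2-2\operatorname{Re}\bigl(\bar\eta\,\varphi(s_j)\bigr)\to0 .
$$
On the other hand,
$$
\|Xe_j\|\ge\langle Xe_j,e_j\rangle=\int_0^1\frac{1-s_j^2}{(1-s_jt)^2}\,dt=1+s_j\ge1 .
$$
For $|\lambda|>1$, the difference $(\lambda-B)^{-2}-(\lambda-\eta)^{-2}I$ is a bounded operator times $B-\eta$. Testing on $e_j$ therefore gives $\|X(\lambda-B)^{-2}\|\ge|\lambda-\eta|^{-2}$. With $\lambda=(1+\varepsilon)\eta$, inequality (4) becomes $\varepsilon^{-2}\le K/\varepsilon$, which is false for small $\varepsilon>0$. $\qquad\blacksquare$

## 4. Proof of Theorem C

We first note that (4) implies
$$
\|X(I-\mu B)^{-2}\|\le\frac{4K}{1-|\mu|}\qquad(\mu\in\mathbb D). \tag{5}
$$
For $|\mu|\ge\frac12$, taking $\lambda=1/\mu$ gives the better bound $2K/(1-|\mu|)$. The maximum principle then gives the bound $4K$ for $|\mu|\le\frac12$.

### Part (a)

We apply Parseval's identity to a resolvent and an adjoint resolvent, a device familiar from the work of Gomilko [Go] and Shi–Feng [SF] on semigroups.

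Fix unit vectors $u,v$ and put
$$
g(\mu)=\langle X(I-\mu B)^{-4}u,v\rangle=\sum_{n\ge0}\binom{n+3}{3}\langle XB^nu,v\rangle\,\mu^n .
$$
Since $XB=AX$,
$$
g(\mu)=\bigl\langle X(I-\mu B)^{-2}\,(I-\mu B)^{-1}u,\ (I-\bar\mu A^*)^{-1}v\bigr\rangle .
$$
As $A$ and $B$ are contractions, Parseval's identity shows that $\|(I-\mu B)^{-1}u\|^2$ and $\|(I-\bar\mu A^*)^{-1}v\|^2$ each have mean at most $1/(1-r^2)$ over $|\mu|=r$. By (5) and Cauchy–Schwarz, the mean of $|g|$ over this circle is at most $4K/(1-r)^2$. Cauchy's formula for the coefficients of $g$ gives
$$
\binom{n+3}{3}r^n\|XB^n\|\le\frac{4K}{(1-r)^2}.
$$
Take $r=(n+1)/(n+2)$. Then $r^n\ge1/e$, and $\binom{n+3}3\ge(n+1)(n+2)^2/6$. Hence $(n+1)\|XB^n\|\le24eK$, and (1) finishes the proof. $\qquad\blacksquare$

### Part (b)

Let $\varphi=\gamma\, b_1\cdots b_d$, where $|\gamma|=1$ and $b_j(z)=(z-\alpha_j)/(1-\bar\alpha_jz)$. For $\zeta\in\mathbb D$ put
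$$
Q_\zeta(z)=\frac{1-\overline{\varphi(\zeta)}\varphi(z)}{1-\bar\zeta z}.
$$
The inequality $|1-\prod t_j|\le\sum|1-t_j|$, valid for $|t_j|\le1$, gives
$$
|Q_\zeta(z)|\le\sum_j\left|\frac{1-\overline{b_j(\zeta)}b_j(z)}{1-\bar\zeta z}\right|
=\sum_j\frac{1-|\alpha_j|^2}{|1-\alpha_j\bar\zeta|\,|1-\bar\alpha_jz|}
\le L:=\sum_j\frac{1+|\alpha_j|}{1-|\alpha_j|}.
$$

We now test on kernels, as [CM] do for $\varphi(z)=z$. With $G=z^3f$,
$$
[k_\zeta^3,k_\zeta]=\sum_{n\ge0}\binom{n+3}3a_n\bar\zeta^{\,n}=\tfrac16G'''(\bar\zeta).
$$
Put $\mu=\overline{\varphi(\zeta)}$. Then $k_\zeta^3=(I-\mu B)^{-2}(Q_\zeta^2k_\zeta)$, and $1-|\mu|\ge(1-|\zeta|)/\kappa$ by (3). So (5) gives
$$
\tfrac16|G'''(\bar\zeta)|\le\frac{4KL^2\|k_\zeta\|^2}{1-|\mu|}\le\frac{4KL^2\kappa}{(1-|\zeta|)^2}.
$$
Integrating along radii shows that $G''$, $G'$ and $G$ are $O(1/(1-|z|))$. The same is then true of $f''=(z^{-3}G)''$ as $|z|\to1$. Thus $f'\in\mathcal B$.

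For the second assertion we use Fatou's theorem: a holomorphic self-map of $\mathbb D$ with $|\varphi(z)|\to1$ as $|z|\to1$ is a finite Blaschke product (see [GMR]). So if $\varphi$ is not a finite Blaschke product, there are points $z_j\in\mathbb D$ with $|z_j|\to1$ and $|\varphi(z_j)|\le c<1$. For $t\in\ell^1$ define
$$
f_t(z)=\sum_jt_j\frac{1-|z_j|^2}{1-z_jz},\qquad\text{so that}\quad\|f_t\|_\infty\le2\|t\|_1 .
$$
The corresponding form is $[u,v]=\sum_jt_j(1-|z_j|^2)u(z_j)v(z_j)$. Since $(1-|z|^2)|u(z)|^2\le\|u\|^2$, we get $\|XB^n\|\le c^n\|t\|_1$ for all $n\ge0$. By the Lemma, every $\Gamma_{f_t,\varphi}$ is similar to a contraction.

The functionals $t\mapsto(1-|z_j|^2)f_t''(\bar z_j)$ are bounded on $\ell^1$. At the $j$th unit vector, the $j$th functional has modulus $2|z_j|^2/(1-|z_j|^2)$, which tends to infinity. By the uniform boundedness principle, $f_t'\notin\mathcal B$ for some $t$. $\qquad\blacksquare$

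### Part (c)

We use three standard facts about $BMOA$. It is contained in $\mathcal B$. It is invariant under multiplication by $z$. Finally, by the theorems of Fefferman and Carleson [Ga, Sections VI.3 and II.3], each $g\in BMOA$ satisfies
$$
\int_{\mathbb D}|u|^2|g'|^2(1-|z|^2)\,dm\le C_g^2\|u\|^2\qquad(u\in H^2). \tag{6}
$$

Take $g=(z^2f)'=z^2f'+2zf\in BMOA$, so that $g'=F$. Fix $y\in H^2$ and write $h=Xy=\sum h_kz^k$. For a polynomial $v=\sum v_kz^k$,
$$
\int_{\mathbb D}|(zv)'|^2(1-|z|^2)\,dm=\sum_k\frac{k+1}{k+2}|v_k|^2\le\|v\|^2 .
$$
Hence (2), Cauchy–Schwarz, and (6) with $u=\tilde y$ give
$$
\Bigl|\sum_k(k+1)h_kv_k\Bigr|=\bigl|[y,(zv)']\bigr|\le C_g\|y\|\|v\| .
$$
Taking the supremum over $v$,
$$
\sum_k(k+1)^2|h_k|^2\le C_g^2\|y\|^2. \tag{7}
$$

Choose an integer $\ell\ge1$ such that $|\varphi|^\ell\le\frac14$ on $|z|\le\frac12$. Let $P_N$ be the orthogonal projection onto the polynomials of degree less than $N$. Comparing coefficients shows that $\|P_Nu\|\le2^N\|u(\cdot/2)\|$ for all $u\in H^2$. Applying this to $\tilde\varphi^{\ell N}u$ gives $\|P_NM_{\tilde\varphi}^{\ell N}\|\le2^{-N}$. Taking adjoints, $\|A^{\ell N}P_N\|\le2^{-N}$. Splitting $h=P_Nh+(I-P_N)h$, we obtain
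$$
\|A^{\ell N}h\|^2\le2\cdot4^{-N}\|h\|^2+2\sum_{k\ge N}|h_k|^2 .
$$

The sequence $\|A^nh\|=\|XB^ny\|$ is nonincreasing. Group its terms into blocks $\ell N\le n<\ell(N+1)$. On such a block the weights $2n+1$ sum to $\ell^2(2N+1)$. Since $\sum_{N\ge0}(2N+1)4^{-N}=20/9$ and $\sum_{N=0}^{k}(2N+1)=(k+1)^2$,
$$
\sum_{n\ge0}(2n+1)\|XB^ny\|^2\le\ell^2\sum_{N\ge0}(2N+1)\|A^{\ell N}h\|^2\le7\ell^2\sum_k(k+1)^2|h_k|^2 .
$$
By (7) and the Lemma, $\Gamma$ is similar to a contraction. $\qquad\blacksquare$
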